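\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title{Hyperbolic complements of sparse ball packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct packings of $\bC^n$, $n\ge 2$, by closed balls of equal radius
whose complements are Kobayashi hyperbolic. Kusakabe asked whether the
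complement of such a packing is always an Oka manifold, and the answer is
therefore negative, in every dimension and however small the radius is compared
with the spacing. The distance from the ball centered at $p$ to all the others
may even grow like $|p|^a$, for any $a<1/n$. The exponent $1/n$ is optimal,
because for $a>1/n$ the complement is dominable by $\bC^n$. Lattice
counterexamples in $\bC^2$ are also given.
\end{abstract}

\maketitle

\section{Introduction}

In dimension two or more, removing a large set from $\bC^n$ often leaves a
domain that still has a rich supply of entire maps. Kusakabe (\cite{Ku}) proved
that the complement of a compact polynomially convex set is an Oka manifold,
and Forstneri\v c and Wold (\cite{FW}) obtained the same conclusion for many
unbounded convex sets. The simplest unbounded obstacles with infinitely many
components are unions of disjoint balls. For these, Kusakabe raised the
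following problem (\cite[Question 5.6]{Ku}).

\smallskip
{\it Let $D\subset\bC^n$, $n\ge2$, be a discrete set, and assume that the
infimum of the distances between its points is larger than $2r$. Is the
complement of the closed balls of radius $r$ centered at the points of $D$ an
Oka manifold?}
\smallskip

He showed that this is so for $D=\bZ\times\{0\}^{n-1}$. Recently Du, Guo, Wang
and Xie (\cite{DGWX}) gave a positive answer whenever $D$ is a product of planar
lattices. In the same direction, Buzzard and Lu (\cite{BL}) had shown that a
two-dimensional torus remains dominable by $\bC^2$ after the removal of a small
neighborhood of a finite set.

Obstructions to the existence of entire maps come from two other sources. Rosay
and Rudin (\cite{RR}) constructed discrete sets that no nondegenerate entire
self-map of $\bC^n$ can avoid. Their construction gives no lower bound for the
distances between the points, and the complement of a discrete set always
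contains complex lines. On the other hand, Brody's lemma (\cite{Br}) reduces
hyperbolicity questions in complex tori to questions about affine lines, as in
the work of Green (\cite{Gr}). This method is suited to obstacles that look
alike at all points of $\bC^n$. It gives nothing when the obstacle has larger
and larger gaps, for then all the limit lines may lie in the gaps.

In this paper we answer Kusakabe's question in the negative, and we determine,
up to logarithmic factors, how sparse a packing with hyperbolic complement can
be. Assume that any two distinct centers satisfy $|p-q|\ge\sigma(|p|)$ for a
nondecreasing function $\sigma\geq 1$. The picture is as follows (see Theorems
\ref{main}, \ref{dominable} and \ref{lattice} for the precise statements).
\begin{itemize}
\item {\it Subcritical spacing.} If $\sigma(t)=o\big((t/\log t)^{1/n}\big)$,
there is a single set of centers for which the complement of the balls of radius
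$r$ is Kobayashi hyperbolic for {\it every} $r>0$. Such a complement contains no
entire curve, so it is not Oka.
\item {\it Supercritical spacing.} If $\sigma(t)\ge t^{1/n}\log t$ for large
$t$, then for every set of centers and every radius the complement is dominable
by $\bC^n$.
\item {\it Lattices.} There are lattice packings of $\bC^2$ with hyperbolic
complement. They are obtained by arbitrarily small rotations of packings whose
complements are Oka by \cite{DGWX}.
\end{itemize}
In terms of the number of centers in a ball of radius $R$, the transition occurs
at the growth rate $R^{2n-2}$, well below the rate $R^{2n}$ of a lattice.

The proof of the first statement, in \S\ref{sec3}, has two ingredients:
\begin{itemize}
\item[a)] a domain on which hyperbolicity fails has in its closure holomorphic
discs that are far from the origin and whose size is comparable with their
distance $\rho$ from it;
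\item[b)] up to an error of fixed size, there are only $\exp(O(\log^2\rho))$
such discs, so that a sparse random set comes close to all of them.
\end{itemize}
The tools are classical. For (a) we use the reparametrization of Zalcman and
Brody (\cite{Za,Br}), applied to a metric that is asymptotically invariant under
dilations, and an elementary form of the Wiman--Valiron method (\cite{Ha}). For
(b) we use the entropy bound of Kolmogorov and Tikhomirov (\cite{KT}) and random
sampling, as in the theory of $\varepsilon$-nets (\cite{HW}). The other two
statements are proved in \S\ref{sec4}.

\subsection{Notation}
Throughout, $n\ge2$. We write $|\cdot|$ for the Euclidean norm and $B(p,r)$ for
the open ball in $\bC^n$. The disc $\{|\zeta|<t\}\subset\bC$ is $\Delta_t$, and
$\Delta:=\Delta_1$. The distance $\dist(X,X')$ between two sets is the infimum
of the distances between their points.

A complex manifold $Y$ is {\it Oka} if every holomorphic map from a neighborhood
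of a compact convex set $K\subset\bC^m$ to $Y$ is a uniform limit on $K$ of
entire maps $\bC^m\to Y$. An open set $Y\subset\bC^n$ is {\it dominable} if
there is a holomorphic map $\bC^n\to Y$ whose Jacobian determinant is not
identically zero. By Royden's criterion (\cite{Ro}), $Y$ is Kobayashi hyperbolic
if, for the holomorphic maps $f:\Delta\to Y$, the norm $|f'(0)|$ is bounded by a
continuous function of $f(0)$. In this case every entire curve $\bC\to Y$ is
constant. Hence a nonempty hyperbolic open set is neither Oka nor dominable.

\section{Packing complements}

We work with the following class of open sets.

\begin{definition}
For a closed discrete set $D\subset\bC^n$ and $r>0$, we put
\[
 Y(D,r):=\bC^n\setminus\bigcup_{p\in D}\overline{B(p,r)}\,.
\]
A {\it spacing function} is a nondecreasing function
$\sigma:[0,\infty)\to[1,\infty)$. We say that $D$ is {\it $\sigma$-separated} if
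$|p-q|\ge\sigma(|p|)$ for all distinct $p,q\in D$.
\end{definition}

If $D$ is $\sigma$-separated and $2r<\sigma(0)$, then $(D,r)$ satisfies the
hypothesis of Kusakabe's question and $Y(D,r)$ is a nonempty domain. Comparing
volumes, we see that a $\sigma$-separated set satisfies
\begin{equation}\label{count}
 \#\{p\in D:2^k\le|p|<2^{k+1}\}\le
 C_n\Big(1+\frac{2^k}{\sigma(2^k)}\Big)^{2n},\qquad k\ge0 .
\end{equation}

The model for the positive results is a product
$D=\Lambda_1\times\dots\times\Lambda_n$ of lattices of $\bC$. By
\cite[Theorem 1.3]{DGWX}, $Y(D,r)$ is Oka whenever $2r$ is smaller than the
length of a shortest nonzero vector of $D$. These domains contain open families
of complex lines in each coordinate direction.

At the opposite end there are the {\it dense forests} of discrete geometry.
These are the sets $D$ such that, for each $\delta>0$, every sufficiently long
real segment passes within distance $\delta$ of $D$. Solomon and Weiss
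(\cite{SW}) proved that uniformly discrete dense forests exist; see also
\cite{Al}. We point out that their theorem, combined with Brody's lemma, is
enough to give the case of constant $\sigma$ in Theorem \ref{main} below.
However, the complement of a dense forest cannot contain arbitrarily large balls,
so a dense forest is never $\sigma$-separated for an unbounded $\sigma$. Our
proof does not use these results.

\section{Hyperbolic complements of sparse packings}\label{sec3}

\subsection{Macroscopic discs and blocking sets}
In place of affine lines, we test a set of centers against the following curved
discs.

\begin{definition}
For $A\ge1$ and $\rho>0$, let $\cF(A,\rho)$ be the family of holomorphic maps
$g:\Delta\to\bC^n$ such that
\[
 |g(0)|=\rho\,,\qquad \sup_\Delta|g|\le A\rho\,,\qquad |g'(0)|\ge\rho/A\,.
\]
We call them {\it macroscopic discs at scale $\rho$}. A closed discrete set $D$
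is {\it blocking} if for all $A\ge1$ and $\delta>0$ there is $\rho_0$ such that
\[
 \dist(g(\Delta),D)<\delta\qquad\text{for all }\rho\ge\rho_0
 \text{ and all }g\in\cF(A,\rho)\,.
\]
\end{definition}

The families $\cF(A,\rho)$ increase with $A$. So it is enough to check this
condition for a sequence of values $A\to\infty$ and a sequence of values
$\delta\to0$.

\subsection{A class of hyperbolic domains}
Our main result is the following.

\begin{theo}\label{main}
Let $\sigma$ be a spacing function such that
\begin{equation}\label{subcritical}
 \sigma(t)=o\big((t/\log t)^{1/n}\big)\qquad\text{as }t\to\infty\,.
\end{equation}
Then there is a $\sigma$-separated set $D\subset\bC^n$ with the following
property. For every $r>0$ there is a constant $C_r$ such that
\begin{equation}\label{estimate}
 |f'(0)|\le C_r\,(1+|f(0)|)\qquad\text{for every holomorphic map }
 f:\Delta\to Y(D,r)\,.
\end{equation}
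In particular, if $0<2r<\sigma(0)$, then the balls $\overline{B(p,r)}$,
$p\in D$, satisfy the hypothesis of Kusakabe's question, and their complement is
a Kobayashi hyperbolic domain which is not Oka.
\end{theo}

The set $D$ will be a blocking set. In \S\ref{sub1} and \S\ref{sub2} we show
that blocking sets satisfy \eqref{estimate}. In \S\ref{sub3} and \S\ref{sub4} we
prepare their construction.

\subsubsection{Two reparametrization lemmas}\label{sub1}
Given a continuous function $w:\bC^n\to(0,\infty)$ and a holomorphic map $f$
from a disc to $\bC^n$, we put $f^w:=w(f)\,|f'|$. The first lemma is the usual
one of Zalcman and Brody.

\begin{lem}\label{brody}
Let $f_j:\Delta\to\bC^n$ be holomorphic maps with $f_j^w(0)\to\infty$. Then
there are numbers $R_j\to\infty$ and affine maps
$\varphi_j:\Delta_{R_j}\to\Delta$ such that the maps $g_j:=f_j\circ\varphi_j$
satisfy $g_j^w(0)=1$ and $g_j^w\le2$ on $\Delta_{R_j}$.
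\end{lem}

\begin{proof}
Replacing $f_j(z)$ by $f_j(z/2)$, we may assume that $f_j$ is holomorphic near
$\overline\Delta$. Let $M_j$ be the maximum of $(1-|z|)f_j^w(z)$ on
$\overline\Delta$. Then $M_j\to\infty$, and for large $j$ the maximum is
attained at a point $z_j\in\Delta$. Put
\[
 t_j:=\frac1{f_j^w(z_j)}=\frac{1-|z_j|}{M_j}\,,\qquad
 \varphi_j(\zeta):=z_j+t_j\zeta\,,\qquad R_j:=\frac{M_j}2\,.
\]
Clearly $g_j^w(0)=1$. On $\Delta_{R_j}$ we have
$1-|\varphi_j|\ge(1-|z_j|)/2$, and therefore
$g_j^w=t_j\,f_j^w\circ\varphi_j\le 2t_jM_j/(1-|z_j|)=2$.
\end{proof}

The second lemma locates macroscopic discs at the maximum modulus points of an
entire curve.

\begin{lem}\label{wiman}
Let $g:\bC\to\bC^n$ be a nonconstant holomorphic map with
$|g(\zeta)|\le Ce^{2|\zeta|}$ for some constant $C$, and let $A_0:=\exp(e^3)$.
Then there are arbitrarily large numbers $\rho$ for which some affine map
$\varphi:\Delta\to\bC$ satisfies $g\circ\varphi\in\cF(A_0,\rho)$.
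\end{lem}

\begin{proof}
Since $\log|g|$ is subharmonic, the function
\[
 b(x):=\log\max_{|\zeta|=e^x}|g(\zeta)|
\]
is convex and nondecreasing. Let $\nu(x)$ be its left derivative. As $g$ is
nonconstant, Cauchy's inequalities show that $b(x)-x$ is bounded below for
$x\ge0$. Hence, for large $x$,
\[
 \tfrac12\le\nu(x)\le b(x+1)-b(x)\le C'e^x\,.
\]
It follows that there are arbitrarily large $x$ with
\begin{equation}\label{doubling}
 \nu(x+2)\le e^3\,\nu(x)\,.
\end{equation}
Indeed, otherwise we would have $\nu(x+2j)\ge e^{3j}\nu(x)$ for some large $x$
and all $j\ge0$, against the upper bound.

Fix a large $x$ satisfying \eqref{doubling}. Write $\nu:=\nu(x)$ and
$\rho:=e^{b(x)}$, and choose $a\in\bC$ with $|a|=e^x$ and $|g(a)|=\rho$. The
function $h(y):=\log|g(ae^{y-x})|$ is differentiable at $y=x$, and it satisfies
$h\le b$ and $h(x)=b(x)$. Comparing the left difference quotients at $x$, we get
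\[
 \nu\le h'(x)\le |a|\,|g'(a)|/\rho\,.
\]
Put $\varphi(\zeta):=a(1+\zeta/\nu)$. Then $|g\circ\varphi(0)|=\rho$ and
$|(g\circ\varphi)'(0)|\ge\rho$. On $\Delta$ we have $|\varphi|\le e^{x+1/\nu}$,
with $1/\nu\le2$. By convexity and \eqref{doubling},
\[
 \log|g\circ\varphi|\le b(x+1/\nu)\le b(x)+\nu(x+2)/\nu\le\log\rho+e^3\,.
\]
So $g\circ\varphi\in\cF(A_0,\rho)$. Finally, $\rho\to\infty$ as $x\to\infty$.
\end{proof}

\subsubsection{A criterion for hyperbolicity}\label{sub2}

\begin{prop}\label{criterion}
If $D$ is a blocking set, then for every $r>0$ the estimate \eqref{estimate}
holds with some constant $C_r$.
\end{prop}

\begin{proof}
Assume that it fails for some $r$, and apply Lemma \ref{brody} with the weight
$w(z):=1/(1+|z|)$. We obtain holomorphic maps $g_j:\Delta_{R_j}\to Y(D,r)$, with
$R_j\to\infty$, such that
\[
 |g_j'(0)|=1+|g_j(0)|\,,\qquad |g_j'|\le2(1+|g_j|)\,.
\]
The last inequality implies that $\log(1+|g_j|)$ is $2$-Lipschitz, so that
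\begin{equation}\label{exptype}
 1+|g_j(\zeta)|\le(1+|g_j(0)|)\,e^{2|\zeta|}\,.
\end{equation}
After passing to a subsequence, we are in one of the following two cases.

\smallskip
\noindent{\it Case 1: $\rho_j:=|g_j(0)|$ tends to infinity.}
By \eqref{exptype}, the restriction $g_j|_\Delta$ belongs to $\cF(2e^2,\rho_j)$
for large $j$. Since $\dist(g_j(\Delta),D)\ge r$, the set $D$ is not blocking.

\smallskip
\noindent{\it Case 2: the points $g_j(0)$ converge.}
By \eqref{exptype} and Montel's theorem, a subsequence of $(g_j)$ converges
locally uniformly to an entire map $g:\bC\to\bC^n$. It satisfies
\[
 |g'(0)|\ge1\,,\qquad |g(\zeta)|\le Ce^{2|\zeta|}\,,\qquad
 \dist(g(\bC),D)\ge r\,.
\]
By Lemma \ref{wiman}, there are discs in $\cF(A_0,\rho)$, with $\rho$
arbitrarily large, whose images are at distance at least $r$ from $D$. Again $D$
is not blocking.
\end{proof}

\subsubsection{The number of macroscopic discs}\label{sub3}
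For an integer $k\ge1$, let $\cF_k(A)$ be the union of the families
$\cF(A,\rho)$ with $2^k\le\rho\le2^{k+1}$.

\begin{lem}\label{entropy}
Let $A\ge1$ and $0<\delta\le1$. There is a constant $C=C(n,A,\delta)$ such that,
for each $k\ge1$, the family $\cF_k(A)$ has a subset $\cN_k$ with at most
$e^{Ck^2}$ elements and with the following property: for each $g\in\cF_k(A)$
there is $h\in\cN_k$ such that $|g-h|\le\delta$ on $\Delta_{1/2}$.
\end{lem}

\begin{proof}
The Taylor coefficients at $0$ of a map in $\cF_k(A)$ lie in the closed ball of
radius $L:=2^{k+1}A$ in $\bC^n$. Divide this ball into at most
$(C_nL/\delta)^{2n}$ cells of diameter at most $\delta/4$. Let $N$ be the least
integer with $2L\cdot2^{-N}\le\delta/2$, so that $N=O(k)$.

We say that two maps of $\cF_k(A)$ are equivalent if, for each $m=0,\dots,N$,
their $m$-th coefficients lie in the same cell. On $\Delta_{1/2}$, two
equivalent maps differ by at most
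\[
 \frac\delta4\sum_{m\le N}2^{-m}+2L\sum_{m>N}2^{-m}\le\delta\,.
\]
There are at most $(C_nL/\delta)^{2n(N+1)}=e^{O(k^2)}$ equivalence classes, and
we form $\cN_k$ by choosing one map in each of them.
\end{proof}

\subsubsection{A random separated set}\label{sub4}
Let $\sigma$ satisfy \eqref{subcritical}. We first replace it by a more regular
majorant. For $k\ge0$, put
\[
 s_k:=\sup_{j\ge0}\,2^{-j}\sigma(2^{k+j+1})\,.
\]
These numbers are finite, and the definition gives $1\le s_k\le s_{k+1}\le2s_k$.
Given $\varepsilon>0$, if $k$ is large then
$\sigma(2^m)\le\varepsilon(2^m/m)^{1/n}$ for all $m>k$, whence
$s_k\le2\varepsilon(2^k/k)^{1/n}$. Therefore
\begin{equation}\label{gain}
 \lim_{k\to\infty}\frac{4^k}{k^2\,s_k^{2n}}=\infty\,.
\end{equation}
In particular $s_k=o(2^k)$. Define $s(x):=s_k$ for $2^k\le|x|<2^{k+1}$, and
$s(x):=s_0$ for $|x|<1$. Then $s(x)\ge\sigma(|x|)$ for all $x\in\bC^n$.

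Let $\Pi$ be a Poisson point process on $\bC^n$ with intensity measure
\[
 d\mu(x):=s(x)^{-2n}\,d\vol(x)\,.
\]
Thus $\Pi$ is almost surely locally finite, the number of its points in a
bounded Borel set $E$ has the Poisson distribution with mean $\mu(E)$, and its
restrictions to disjoint sets are independent. Following Mat\'ern's hard-core
rule, we keep only the points that have no close neighbor:
\begin{equation}\label{defD}
 D:=\big\{p\in\Pi:\ \Pi\cap\overline{B(p,s(p))}=\{p\}\big\}\,.
\end{equation}
By construction, $D$ is $\sigma$-separated. We now show that it is very unlikely
to miss a given macroscopic disc.

\begin{lem}\label{onedisc}
Let $A\ge1$ and $0<\delta\le1$. There are $c>0$ and $k_0$, depending only on
$n$, $A$, $\delta$ and $\sigma$, such that for all $k\ge k_0$ and all
$g\in\cF_k(A)$
\[
 \mathbb P\big(\dist(g(\Delta_{1/2}),D)\ge\delta\big)\le
 \exp\big(-c\,4^k s_k^{-2n}\big)\,.
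\]
\end{lem}

\begin{proof}
In this proof, $c_1,\dots,c_4$ are positive constants depending only on $n$, $A$
and $\delta$, and all the lower bounds required for $k$ are independent of $g$.
Put
\[
 \rho:=|g(0)|\,,\qquad v:=g'(0)\,,\qquad s:=s_k\,,\qquad
 \tau:=\frac1{16A^2}\,.
\]
Cauchy's estimates give $\rho/A\le|v|\le A\rho$, and $|g''|\le8A\rho$ on
$\Delta_{1/2}$. Hence $|g'-v|\le|v|/2$ on $\Delta_\tau$, so that
\begin{equation}\label{bilip}
 \tfrac12|v|\,|\zeta-\zeta'|\le|g(\zeta)-g(\zeta')|\le
 \tfrac32|v|\,|\zeta-\zeta'|\qquad\text{for }\zeta,\zeta'\in\Delta_\tau\,.
\end{equation}
In particular $|g-g(0)|\le\rho/10$ on $\Delta_\tau$.

Let $\zeta_1,\dots,\zeta_m$ be the points of the grid $(20s/|v|)(\bZ+i\bZ)$ that
lie in $\Delta_{\tau/2}$. Since $|v|\ge2^k/A$ and $s_k=o(2^k)$, for large $k$ we
have
\begin{equation}\label{sites}
 m\ge c_1\,4^k/s^2\,,\qquad s/|v|\le\tau/2\,,\qquad 5s\le\rho/10\,.
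\end{equation}
By \eqref{bilip}, the balls $W_l:=B(g(\zeta_l),5s)$, $l=1,\dots,m$, are pairwise
disjoint. They lie in the shell $\{2^{k-1}\le|x|<2^{k+2}\}$, where
$s/2\le s(x)\le2s$. In particular, $\mu(W_l)\le c_2$.

Inside $W_l$ we consider a piece of the $\delta$-neighborhood of the disc,
namely
\[
 V_l:=\big\{g(\zeta)+u:\ |\zeta-\zeta_l|<s/|v|,\ u\in v^\perp,\
 |u|<\delta\big\}\,,
\]
where $v^\perp$ is the Hermitian orthogonal complement of $v$. By \eqref{bilip}
and $\delta\le1\le s$, we have $V_l\subset B(g(\zeta_l),5s/2)$.

To estimate the volume of $V_l$, let $g_1:=\langle g,v\rangle/|v|$ be the
component of $g$ in the direction of $v$. On $\Delta_\tau$ it satisfies
$\big|g_1'-|v|\big|\le|v|/2$, so it is injective there and $|g_1'|\ge|v|/2$.
Hence the map $(\zeta,u)\mapsto g(\zeta)+u$ is injective on
$\Delta_\tau\times v^\perp$, with real Jacobian $|g_1'|^2\ge|v|^2/4$. It follows
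that
\[
 \vol(V_l)\ge\frac\pi4\,s^2\cdot\frac{\pi^{n-1}\delta^{2n-2}}{(n-1)!}\,,
 \qquad\text{and so}\qquad \mu(V_l)\ge c_3\,s^{2-2n}\,.
\]

Let $E_l$ be the event that $\Pi\cap W_l$ consists of exactly one point and that
this point belongs to $V_l$. These events are independent, and
\[
 \mathbb P(E_l)=\mu(V_l)\,e^{-\mu(W_l)}\ge c_4\,s^{2-2n}\,.
\]
Suppose that $E_l$ occurs, and let $p$ be the point of $\Pi\cap V_l$. Since
$s(p)\le2s$, the ball $\overline{B(p,s(p))}$ is contained in $W_l$. Hence
$p\in D$ by \eqref{defD}, and $\dist(g(\Delta_{1/2}),D)<\delta$. By
\eqref{sites}, the probability that none of the events $E_l$ occurs is at most
\[
 \exp\big(-m\,c_4\,s^{2-2n}\big)\le\exp\big(-c_1c_4\,4^ks^{-2n}\big)\,.
 \qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}\label{sub5}
Let $D$ be the random $\sigma$-separated set \eqref{defD}. Fix $A\ge1$ and
$0<\delta\le1$, and let $\cN_k$ be the families given by Lemma \ref{entropy}. By
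Lemma \ref{onedisc}, for $k\ge k_0$ the probability that some $h\in\cN_k$
satisfies $\dist(h(\Delta_{1/2}),D)\ge\delta$ is at most
\[
 \exp\big(Ck^2-c\,4^ks_k^{-2n}\big)\,.
\]
By \eqref{gain}, these numbers form a convergent series. The Borel--Cantelli
lemma shows that, almost surely, for all large $k$ every $h\in\cN_k$ satisfies
$\dist(h(\Delta_{1/2}),D)<\delta$. For these values of $k$, every $g\in\cF_k(A)$
satisfies $\dist(g(\Delta),D)<2\delta$.

Letting $A$ and $1/\delta$ run through the positive integers, we conclude that
$D$ is almost surely blocking. Any such realization of $D$ satisfies
\eqref{estimate} for every $r>0$, by Proposition \ref{criterion}. The last
assertion of the theorem follows from Royden's criterion. \qed

\section{Dominability versus hyperbolicity}\label{sec4}

Theorem \ref{main} leaves open how much faster the spacing could grow. In this
section we show that the exponent $1/n$ cannot be improved, and then we turn to
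lattices. In both cases the entire maps are obtained from one model domain.

\subsection{The cross of coordinate tubes}
Consider the union of the unit tubes around the coordinate axes,
\[
 Z:=\{w\in\bC^n:\ |w_j|\ge1\text{ for at most one index }j\}\,.
\]
For $n=2$ this domain is Oka (\cite{DGWX}), and for every $n$ it has the weaker
Oka-1 property (\cite{AF}). We need the following fact in all dimensions.

\begin{lem}\label{cross}
The domain $Z$ is dominable.
\end{lem}

\begin{proof}
We first find a copy of $\bC^n$ inside the union of a bounded set and a narrow
cone, by the filtration argument familiar from H\'enon maps. The automorphism
\[
 \Phi(z):=\tfrac12\,(z_2+z_1^2,\ z_3+z_2^2,\ \dots,\ z_n+z_{n-1}^2,\ z_1)
\]
fixes the origin, and all the eigenvalues of $d\Phi(0)$ have modulus $1/2$. Its
basin of attraction $\Omega$ is therefore biholomorphic to $\bC^n$
(\cite[Appendix]{RR}). Put $M:=2n$, $m(z):=\max_{j<n}|z_j|$ and
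\[
 V:=\{z:\ m(z)\ge M+4,\ |z_n|\le M\,m(z)\}\,.
\]
If $z\in V$ and $m=m(z)$, then $m(\Phi(z))\ge(m^2-Mm)/2\ge2m$, while the last
coordinate of $\Phi(z)$ has modulus at most $m/2$. So $\Phi(V)\subset V$ and the
orbits of the points of $V$ are unbounded. Hence $\Omega\cap V=\emptyset$.
Consequently, each $z\in\Omega$ satisfies one of the two conditions
\begin{itemize}
\item[A)] $|z_n|\le M(M+4)$ and $m(z)<M+4$;
\item[B)] $m(z)<|z_n|/M$.
\end{itemize}

Now introduce the linear coordinates
\[
 u_j:=z_j+e^{2\pi ij/n}z_n\quad(j<n)\,,\qquad u_n:=z_n\,.
\]
In case (A), all the $u_j$ have modulus at most $\rho_1:=(M+1)(M+4)$. In case
(B), the argument of $u_j$ differs from $\arg z_n+2\pi j/n$ by at most
$\arcsin(1/M)\le\pi/(4n)$. So at most one of the $u_j$ lies in the sector
$\Sigma:=\{|\arg\zeta|<\pi/(2n)\}$.

The Mittag-Leffler function
$E_\alpha(\zeta)=\sum_{k\ge0}\zeta^k/\Gamma(1+\alpha k)$, $0<\alpha<1$, is
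entire and nonconstant, and it is bounded outside each sector
$\{|\arg\zeta|<\theta\}$ with $\theta>\alpha\pi/2$ (\cite[\S18.1]{Er}). Take
$\alpha=1/(2n)$, and let $\psi$ be a nonzero multiple of $E_\alpha$ so small
that $|\psi|<1$ on $(\bC\setminus\Sigma)\cup\overline\Delta_{\rho_1}$. The map
$z\mapsto(\psi(u_1),\dots,\psi(u_n))$ sends $\Omega\simeq\bC^n$ into $Z$, and
its Jacobian determinant is not identically zero.
\end{proof}

\subsection{The critical exponent}
The series in the next theorem is the one that appears in Winkelmann's
sufficient condition for the tameness of a discrete set (\cite{Wi}). As there,
it is used through an average over directions.

\begin{theo}\label{dominable}
Let $D\subset\bC^n$ be a closed discrete set such that
\begin{equation}\label{series}
 \sum_{p\in D}(1+|p|)^{2-2n}<\infty\,.
\end{equation}
Then $Y(D,r)$ is dominable for every $r>0$. Condition \eqref{series} holds if
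$D$ is $\sigma$-separated and $\int_1^\infty t\,\sigma(t)^{-2n}\,dt<\infty$.
\end{theo}

\begin{proof}
Put $R:=r+1$ and $U(q):=\sum_{p\in D}|p-q|^{2-2n}$. Since $|x|^{2-2n}$ is the
Newtonian kernel of $\bR^{2n}$, the mean of $U$ on the sphere $\{|q|=t\}$ equals
\[
 \sum_{p\in D}\max(t,|p|)^{2-2n}\,.
\]
By \eqref{series} and dominated convergence, this tends to $0$ as $t\to\infty$.
So we can fix a point $q$ with $R^{2n-2}U(q)<1$.

Let $v$ be uniformly distributed on the unit sphere of $\bC^n$. For a unit
vector $e$ and $0\le a\le1$, the probability that
$1-|\langle e,v\rangle|^2\le a$ is $a^{n-1}$. Hence the complex line $q+\bC v$
meets $\overline{B(p,R)}$ with probability at most $(R/|p-q|)^{2n-2}$. The sum
of these bounds over $p\in D$ is less than $1$. So the unit vectors $v$ for which
$q+\bC v$ misses all the balls $\overline{B(p,R)}$ form a set of positive
measure, and this set contains a basis $v_1,\dots,v_n$ of $\bC^n$.

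The affine isomorphism $w\mapsto q+\frac1n\sum_jw_jv_j$ sends each point of $Z$
to a point at distance less than $1$ from one of the lines $q+\bC v_j$. It
therefore sends $Z$ into $Y(D,r)$, and Lemma \ref{cross} applies.

For the last claim, \eqref{count} shows that the series \eqref{series} converges
if $\sum_k4^k\sigma(2^k)^{-2n}$ does. Since $\sigma$ is nondecreasing, the
$k$-th term of this sum is at most
$4\int_{2^{k-1}}^{2^k}t\,\sigma(t)^{-2n}\,dt$ for $k\ge1$.
\end{proof}

Theorems \ref{main} and \ref{dominable} together identify the critical
exponents.

\begin{cor}
Let $r>0$, $d\ge1$, $a\ge0$ and $\varepsilon>0$, and put $\sigma(t):=d(1+t)^a$.
\begin{itemize}
\item[i)] If $a<1/n$, there is a $\sigma$-separated set $D$ such that $Y(D,r)$
is hyperbolic. If $a>1/n$, then $Y(D,r)$ is dominable for every
$\sigma$-separated set $D$.
\item[ii)] There is a set $D$, with mutual distances at least $d$, such that
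$Y(D,r)$ is hyperbolic and
\[
 \#\big(D\cap B(0,R)\big)=O\big(R^{2n-2}(\log R)^{2+\varepsilon}\big)\,.
\]
If instead $\#(D\cap B(0,R))=O\big(R^{2n-2}(\log R)^{-1-\varepsilon}\big)$, then
$Y(D,r)$ is dominable.
\end{itemize}
\end{cor}

\begin{proof}
Claim (i) is immediate. For the first part of (ii), apply Theorem \ref{main} to
a spacing function that is everywhere at least $d$ and equals
$t^{1/n}(\log t)^{-(2+\varepsilon)/(2n)}$ for large $t$, and use \eqref{count}.
The growth condition in the second part implies \eqref{series}.
\end{proof}

\begin{rem}
The same transition occurs for Poisson sets. Let $P$ be a Poisson process on
$\bC^n$ with intensity $(1+|x|)^{-\beta}$, $\beta\ge0$. If $\beta<2$, apply
\S\ref{sub4} to $\sigma(t)=(1+t)^{\beta/(2n)}$. The process $\Pi$ has smaller
intensity than $P$, so it can be realized as a subset of $P$. By \S\ref{sub5},
$P$ is then almost surely blocking, and all the sets $Y(P,r)$ are hyperbolic. If
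$\beta>2$, the series \eqref{series} has finite expectation, and almost surely
all the sets $Y(P,r)$ are dominable.
\end{rem}

\subsection{Lattice packings}
The sets of Theorem \ref{main} are random. In dimension two, the answer to
Kusakabe's question is negative for lattices as well. Let
\[
 \Lambda_0:=\bZ[e^{2\pi i/3}]\times\bZ[e^{2\pi i/3}]\subset\bC^2=\bR^4
\]
be the product of two hexagonal lattices. Its shortest nonzero vectors have
length $1$, so $Y(\Lambda_0,r)$ is Oka for all $r<1/2$ by \cite{DGWX}. Note that
$\sqrt3/4<1/2$.

\begin{theo}\label{lattice}
For almost every $T\in\SO(4)$, the lattice $\Lambda:=T\Lambda_0$ has the
following properties, where $0<r<1/2$:
\begin{itemize}
\item[i)] if $r>\sqrt3/4$, then $Y(\Lambda,r)$ is hyperbolic;
\item[ii)] if $r=\sqrt3/4$, then $Y(\Lambda,r)$ contains a complex line;
\item[iii)] if $r<\sqrt3/4$, then $Y(\Lambda,r)$ is dominable.
\end{itemize}
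\end{theo}

\begin{proof}
Only countably many real $2$-planes $P$ are spanned by vectors of $\Lambda_0$.
For each of them, the rotations $T$ such that $TP$ is a complex line form a
proper real analytic subset of the connected group $\SO(4)$. So, for almost
every $T$, no complex line through the origin is spanned over $\bR$ by vectors
of $\Lambda$. We fix such a rotation.

Let $\Lambda^*$ be the lattice of the real linear forms that take integer values
on $\Lambda$. It is an orthogonal sum of two hexagonal lattices. Its shortest
nonzero elements have norm $2/\sqrt3$, and they span the dual of $\bR^4$.

(i) We first claim that $\dist(a+L,\Lambda)\le\sqrt3/4$ for every point $a$ and
every complex line $L$ through the origin. By Kronecker's theorem, the closure
of $L+\Lambda$ is $W+\Lambda$, where $W\supset L$ is a real subspace spanned by
vectors of $\Lambda$. Our choice of $T$ excludes $W=L$. If $W=\bR^4$, the
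distance in question is zero. Otherwise $W=\ker\xi$ for a primitive
$\xi\in\Lambda^*$, and the closure of $a+L+\Lambda$ is
\[
 \{x:\ \xi(x)\in\xi(a)+\bZ\}\,.
\]
This set contains a point of norm at most $1/(2|\xi|)\le\sqrt3/4$, and the claim
follows.

We conclude by the argument of Brody and Green. If $|f'(0)|$ is unbounded over
the holomorphic maps $f:\Delta\to Y(\Lambda,r)$, apply Lemma \ref{brody} with
$w\equiv1$. Translating the resulting maps $g_j$ by vectors of $\Lambda$, we may
assume that the points $g_j(0)$ are bounded. A subsequence converges to an
entire map $g$ with
\[
 |g'(0)|=1\,,\qquad |g'|\le2\,,\qquad \dist(g(\bC),\Lambda)\ge r\,.
\]
By Liouville's theorem $g'$ is constant, so $g(\bC)$ is an affine complex line.
By the claim, $r\le\sqrt3/4$.

(ii) Let $\xi$ be a shortest nonzero element of $\Lambda^*$. The real hyperplane
$\{\xi=1/2\}$ meets each closed ball of the packing in at most one point, and it
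is a union of uncountably many disjoint complex lines. One of these lines misses
all the balls.

(iii) Each form $\xi\in\Lambda^*$ is the real part of a unique complex linear
form. Since the shortest elements of $\Lambda^*$ span the dual of $\bR^4$, two
of them are the real parts of complex linear forms $\lambda_1,\lambda_2$ that
are independent over $\bC$. On the balls of the packing, each $\Re\lambda_j$
stays within $2r/\sqrt3$ of an integer. With $\eta:=1/2-2r/\sqrt3>0$, we get
\[
 Y(\Lambda,r)\supset\{|\lambda_1-1/2|<\eta\}\cup\{|\lambda_2-1/2|<\eta\}\,.
\]
The set on the right is the image of $Z$ under an affine isomorphism, and Lemma
\ref{cross} applies.
\end{proof}

Passing to the quotient by $\Lambda$, we obtain complex tori, arbitrarily close
to a product of elliptic curves, in which the complement of an embedded closed
metric ball is hyperbolic. Thus the result of \cite{DGWX} on products of
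elliptic curves, which holds for all radii below the injectivity radius, does
not extend to all tori. This has no bearing on the question, discussed in the
same paper, of removing a {\it sufficiently small} ball from a torus.

\begin{rem}
Two points are not decided here. The sufficient conditions of Theorems
\ref{main} and \ref{dominable} differ by a power of $\log t$, and we do not
determine what happens in between. Moreover, in Theorem \ref{dominable} we prove
dominability only, and we make no claim that those domains are Oka.
\end{rem}

\begin{thebibliography}{DGWX}

\bibitem[AF]{AF} A. Alarc\'on and F. Forstneri\v c, {\it Oka-1 manifolds},
arXiv:2303.15855.

\bibitem[Al]{Al} N. Alon, {\it Uniformly discrete forests with poor visibility},
Combin. Probab. Comput. {\bf 27} (2018), 442--448.

\bibitem[Br]{Br} R. Brody, {\it Compact manifolds and hyperbolicity}, Trans.
Amer. Math. Soc. {\bf 235} (1978), 213--219.

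\bibitem[BL]{BL} G. T. Buzzard and S. S. Y. Lu, {\it Algebraic surfaces
holomorphically dominable by $\bC^2$}, Invent. Math. {\bf 139} (2000), 617--659.

\bibitem[DGWX]{DGWX} Y.-H. Du, B. Guo, P.-C. Wang and S.-Y. Xie, {\it Oka
complements in algebraic tori and their logarithmic covers}, arXiv:2610.15433.

\bibitem[Er]{Er} A. Erd\'elyi, W. Magnus, F. Oberhettinger and F. G. Tricomi,
{\it Higher Transcendental Functions, Vol. III}, McGraw-Hill, New York, 1955.

\bibitem[FW]{FW} F. Forstneri\v c and E. F. Wold, {\it Oka domains in Euclidean
spaces}, Int. Math. Res. Not. IMRN (2024), no. 3, 1801--1824.

\bibitem[Gr]{Gr} M. L. Green, {\it Holomorphic maps to complex tori}, Amer. J.
Math. {\bf 100} (1978), 615--620.

\bibitem[HW]{HW} D. Haussler and E. Welzl, {\it $\varepsilon$-nets and simplex
range queries}, Discrete Comput. Geom. {\bf 2} (1987), 127--151.

\bibitem[Ha]{Ha} W. K. Hayman, {\it The local growth of power series: a survey
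of the Wiman--Valiron method}, Canad. Math. Bull. {\bf 17} (1974), 317--358.

\bibitem[KT]{KT} A. N. Kolmogorov and V. M. Tikhomirov, {\it
$\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces},
Uspekhi Mat. Nauk {\bf 14} (1959), no. 2, 3--86.

\bibitem[Ku]{Ku} Y. Kusakabe, {\it Oka properties of complements of
holomorphically convex sets}, Ann. of Math. (2) {\bf 199} (2024), 899--917.

\bibitem[RR]{RR} J.-P. Rosay and W. Rudin, {\it Holomorphic maps from $\bC^n$ to
$\bC^n$}, Trans. Amer. Math. Soc. {\bf 310} (1988), 47--86.

\bibitem[Ro]{Ro} H. L. Royden, {\it Remarks on the Kobayashi metric}, in:
Several Complex Variables II, Lecture Notes in Math. {\bf 185}, Springer, 1971,
125--137.

\bibitem[SW]{SW} Y. Solomon and B. Weiss, {\it Dense forests and Danzer sets},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 49} (2016), 1053--1074.

\bibitem[Wi]{Wi} J. Winkelmann, {\it Tameness and growth conditions}, Doc. Math.
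{\bf 13} (2008), 97--101.

\bibitem[Za]{Za} L. Zalcman, {\it A heuristic principle in complex function
theory}, Amer. Math. Monthly {\bf 82} (1975), 813--817.

\end{thebibliography}

\end{document}
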